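\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Walls}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Fire retainment and divergence]{Fire retainment and divergence in groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of firefighters needed for fire retainment on an arbitrary group of exponential growth, up to a power $1+\varepsilon$ and a linear change of time. The answer is given by a static invariant, a version of divergence in which the obstacle is any set of a given cardinality.
For every right-angled Artin group we find that the threshold is polynomial, $n^{\Theta(\log n)}$, or $\exp(n^{1/d+o(1)})$, according to whether the associated Coxeter group is not one-ended, has exponential divergence, or has divergence of degree $d$. In particular, the divergence of the Coxeter group is a quasi-isometry invariant of the Artin group.
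Mapping class groups of genus at least three have threshold $\exp(\Theta(\sqrt n))$. Subexponential retainment holds for all finitely generated acylindrically hyperbolic groups, and fails for all groups of exponential growth that satisfy a law.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated group, identified with one of its Cayley graphs, and let $\{f(n)\}$ be a sequence of positive integers. At time zero a finite set $F_0$ is burning. In round $n$ we protect up to $f(n)$ vertices that are not burning, and then every unprotected neighbor of a burning vertex catches fire. Write $U$ for the set of vertices that never burn. Following Mart\'inez-Pedroza and Prytu{\l}a~\cite{mpp}, we say that $G$ satisfies $\{f(n)\}$-retainment if, whatever $F_0$ is, we can play so that $U$ has the same growth type as $G$. When $G$ has exponential growth, this means that $|U\cap B_n|\geq e^{cn}$ for some $c>0$ and all large $n$, where $B_n$ is the ball of radius $n$. Throughout we write
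\begin{equation}
\Phi(t)=\sum_{n\leq t}f(n),
\end{equation}
and call $f$ subexponential if $\log\Phi(t)=o(t)$.

Retainment is a quasi-isometry invariant, up to replacing $\Phi(t)$ by $C\Phi(Ct)$, and a group that splits over an undistorted subgroup of polynomial growth satisfies polynomial retainment~\cite{mpp}. Amir, Baldasso, Gerasimova and Kozma~\cite{abgk} found the threshold for groups of polynomial growth. They also showed that groups of exponential growth behave in many different ways: the product of a nonabelian free group and $\Z^d$ has threshold $n^{d-1}$, while wreath products, and products of two groups of exponential growth, do not satisfy subexponential retainment. For the firefighter problem, in which the fire must be stopped altogether, the threshold is read off the growth rate~\cite{ln}. These examples show that retainment measures something else, and the purpose of this paper is to say what.

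The strategies in~\cite{mpp,abgk} build a wall that separates the graph before the fire arrives. Our starting point is that it is enough to delay the fire, because the time gained can be spent on a larger obstacle that delays it further. For $P\subset G$, let $d_P(x,y)\in[0,\infty]$ be the length of a shortest path from $x$ to $y$ with no vertex in $P$. Let $\lambda=\lim_n\frac1n\log|B_n|>0$, and for an integer $N\geq2$ set $\rho_N=\lceil5\lambda^{-1}\log N\rceil$. A triple $(P,x,y)$ is an \emph{$(N,b)$-obstacle} if
\begin{equation}
|P|\leq N,\qquad d(x,y)\leq b\log N,\qquad d(\{x,y\},P)>\rho_N .
\end{equation}
The \emph{delay function} of $G$ is
\begin{equation}
D_b(N)=\min\Big\{N,\ \sup\big\{d_P(x,y):(P,x,y)\text{ is an $(N,b)$-obstacle}\big\}\Big\}.
\end{equation}
If $P$ were required to be a ball, this would be a form of the divergence of Gersten~\cite{gersten} at radius about $\log N$. Our first result says that the delay function decides the game.

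\begin{theo}\label{t:main}
Let $G$ be a Cayley graph of exponential growth. There is a constant $\kappa$ such that the following hold for every subexponential $f$.
\begin{enumerate}
\item If $G$ satisfies $\{f(n)\}$-retainment, then there is $b$ such that, for all large $N$, either $\Phi(2D_b(N))>N$ or $D_b(N)=N$.
\item If there are $b$ and $\varepsilon>0$ such that $\Phi(D_b(N)/\kappa)\geq N^{1+\varepsilon}$ for all large $N$, then $G$ satisfies $\{f(n)\}$-retainment.
\end{enumerate}
\end{theo}

No presentation or curvature hypothesis is made. Because of the loss of $N^\varepsilon$, the theorem does not decide what happens at a critical polynomial degree, and in particular it does not decide constant retainment. It does give the degree.

\begin{cor}\label{c:main}
A group $G$ of exponential growth satisfies $\{f(n)\}$-retainment for some subexponential $f$ if and only if $D_b(N)/\log N\to\infty$ for some $b$. Moreover, with $\inf\emptyset=\infty$,
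\begin{equation}
\inf\big\{d>0: G\text{ satisfies $\{n^d\}$-retainment}\big\}=\inf_b\ \limsup_{N\to\infty}\frac{\log N}{\log D_b(N)}-1 .
\end{equation}
\end{cor}

\bigskip
Our second result treats all right-angled Artin groups. Let $\Gamma$ be a finite simplicial graph, and let $A_\Gamma$ and $W_\Gamma$ be the right-angled Artin and Coxeter groups it defines. By a theorem of Levcovitz~\cite{lev}, if $W_\Gamma$ is one-ended then its divergence is either exponential or polynomial of some integer degree $d\geq1$, and the answer can be computed from $\Gamma$.

\begin{theo}\label{t:raag}
Let $\Gamma$ be a finite nonempty simplicial graph.
\begin{enumerate}
\item If $W_\Gamma$ is not one-ended, then $A_\Gamma$ satisfies polynomial retainment.
\item If $W_\Gamma$ is one-ended with exponential divergence, then $A_\Gamma$ satisfies $\{e^{C(\log n)^2}\}$-retainment for some $C$, and does not satisfy $\{f(n)\}$-retainment if $\log\Phi(n)=o((\log n)^2)$.
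\item If $W_\Gamma$ is one-ended with divergence of degree $d$, then $A_\Gamma$ satisfies $\{e^{Cn^{1/d}\log n}\}$-retainment for some $C$, and does not satisfy $\{f(n)\}$-retainment if $\log\Phi(n)=o(n^{1/d})$.
\end{enumerate}
\end{theo}

The first item follows at once from earlier work and is included for completeness. The pentagon falls under the second item, and every $d$ occurs in the third by the examples of Dani and Thomas~\cite{dt}. Thus there are infinitely many thresholds strictly between polynomial and exponential among finitely presented groups. They are not detected by the divergence of $A_\Gamma$ itself, which is at most quadratic when $\Gamma$ is connected and has an edge~\cite{bc}. Since the ranges in Theorem~\ref{t:raag} are disjoint, we obtain a rigidity statement in which fire plays no role.

\begin{cor}\label{c:qi}
Suppose that $A_\Gamma$ and $A_{\Gamma'}$ are quasi-isometric and that $W_\Gamma$ is one-ended. Then $W_{\Gamma'}$ is one-ended and has the same divergence as $W_\Gamma$.
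\end{cor}

The closest earlier work is that of Bensaid, Genevois and Tessera~\cite{bgt1,bgt2} on coarse separation by sets of subexponential growth, which corresponds to an infinite delay. They proved in~\cite{bgt2} that $A_\Gamma$ is separated in this way exactly when it splits over an abelian subgroup, and this gives the assertion about one-endedness in Corollary~\ref{c:qi}. The delay function distinguishes between the groups that cannot be separated.

\bigskip
We next show that a weak form of negative curvature suffices for subexponential retainment.

\begin{theo}\label{t:morse}
\leavevmode
\begin{enumerate}
\item A group of exponential growth that contains a bi-infinite Morse quasi-geodesic satisfies $\{f(n)\}$-retainment for some subexponential $f$. This applies to every finitely generated acylindrically hyperbolic group.
\item The mapping class group of a closed orientable surface of genus $g\geq3$ satisfies $\{e^{C\sqrt n}\}$-retainment for some $C$, and does not satisfy $\{f(n)\}$-retainment if $\log\Phi(n)=o(\sqrt n)$.
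\end{enumerate}
\end{theo}

In the opposite direction we have the following. A subgroup $H$ has \emph{exponential relative growth} if $|H\cap B_n|\geq e^{cn}$ for some $c>0$ and all large $n$.

\begin{theo}\label{t:law}
The following groups do not satisfy $\{f(n)\}$-retainment for any subexponential $f$.
\begin{enumerate}
\item Every finitely generated group with a normal subgroup that has exponential relative growth and satisfies a nontrivial law.
\item The groups $\mathrm{SL}_d(\Z)$, $d\geq3$.
\end{enumerate}
\end{theo}

The first item covers all solvable groups of exponential growth, all groups of exponential growth and finite exponent, and the wreath products of~\cite{abgk} whose lamp group satisfies a law. It is an analogue of the theorem of Dru\c tu and Sapir~\cite{ds} that asymptotic cones of groups with a law, other than virtually cyclic groups, have no cut points. All our lower bounds rest on the principle, used in~\cite{abgk}, that the firefighters cannot block a large and well spread family of short paths.

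Finally, \cite[Question 1.6]{abgk} asks whether lower bounds multiply under direct products with a group of subexponential growth. When that group has polynomial growth and the lower bound is a positive power of $n$, the answer is yes, with almost a factor of $n$ to spare.

\begin{cor}\label{c:product}
Let $G$ have exponential growth and suppose that it does not satisfy $\{n^a\}$-retainment, where $a>0$. Let $H$ have polynomial growth of degree $q\geq1$. Then $G\times H$ does not satisfy $\{f(n)\}$-retainment if $\Phi(n)=O(n^\theta)$ with $\theta<a+q+1$.
\end{cor}

\section{Notation and preliminaries}

We use right Cayley graphs, so that $d(x,y)=|x^{-1}y|$, and write $e$ for the identity and $v(r)=|B_r|$. By submultiplicativity,
\begin{equation}
e^{\lambda n}\leq v(n)\leq v(1)^n\qquad\text{for all integers }n\geq0.
\end{equation}
For each $g\in G$ we fix a geodesic $[g]$ from $e$ to $g$. Its translate $z[g]$ joins $z$ to $zg$. The set burning at time $n$ is denoted by $F_n$. Formulas for $f(n)$ are rounded up to integers. The letters $c$ and $C$ denote positive constants that may change from line to line. By quasi-isometry invariance, we may choose the generating set when proving Theorems~\ref{t:raag}, \ref{t:morse} and~\ref{t:law} and Corollary~\ref{c:product}.

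We will often use the following union bound.

\begin{lemma}\label{l:spread}
Let $z$ be a random element of $G$ that takes each value with probability at most $1/M$. Let $\gamma$ be a random path of length at most $m$, independent of $z$. Then $z\gamma$ meets a given set $P$ with probability at most $(m+1)|P|/M$.
\end{lemma}

\begin{proof}
Condition on $\gamma$. At most $(m+1)|P|$ values of $z$ make $z\gamma$ meet $P$.
\end{proof}

The next lemma is a version of \cite[Corollary 4.2]{abgk}. We include a short proof.

\begin{lemma}\label{l:start}
Let $G$ have exponential growth and let $f$ be subexponential. There is a finite initial fire such that, for every strategy, $|F_n\cap B_n|\geq\frac12e^{\lambda n/4}$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $i$ so large that
\begin{equation}
\sum_{j\geq i}\frac{(2^{j+1}+1)\,\Phi(2^{j+2})}{v(2^j)}<\frac12,
\end{equation}
let $F_0=B_{2^i}$, and fix a strategy. Let $g_j$, $j\geq i$, be independent and uniform in $B_{2^j}$, and put $z_j=g_ig_{i+1}\cdots g_j$. Then $z_j$ takes each value with probability at most $1/v(2^j)$. By Lemma~\ref{l:spread}, with probability at least $1/2$ no path $z_j[g_{j+1}]$ meets a vertex protected by time $2^{j+2}$. On this event $z_j\in F_{2^{j+1}}\cap B_{2^{j+1}}$ for all $j\geq i$, by induction. That set therefore has at least $v(2^j)/2$ elements, and the lemma follows by monotonicity in $n$.
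\end{proof}

All our negative results go through the following statement.

\begin{lemma}\label{l:obstacle}
Let $G$ have exponential growth and satisfy $\{f(n)\}$-retainment, with $f$ subexponential. There is $\delta\in(0,1)$ such that, for all large $n$ and every integer $T\geq n$ with $\Phi(T)\leq e^{\delta n}$, there are $P\subset G$ and $x,y\in B_n$ with
\begin{equation}\label{e:obstacle}
|P|\leq\Phi(T),\qquad d(\{x,y\},P)>\delta n,\qquad d_P(x,y)>T-n .
\end{equation}
\end{lemma}

\begin{proof}
Take the initial fire of Lemma~\ref{l:start} and a retaining strategy for it. For some $c>0$ and all large $n$, both $F_n\cap B_n$ and $U\cap B_n$ have at least $e^{cn}$ elements. Choose $\delta\in(0,1)$ with $\delta(1+\log v(1))<c$, and let $P$ be the set protected by time $T$. The $\delta n$-neighborhood of $P$ has fewer than $e^{cn}$ elements, so we can choose $x\in F_n\cap B_n$ and $y\in U\cap B_n$ outside it. A path of length at most $T-n$ from $x$ to $y$ avoiding $P$ would carry the fire to $y$.
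\end{proof}

\section{Proof of Theorem~\ref{t:main}}

The first item follows quickly from Lemma~\ref{l:obstacle}. For the second, we are given one obstacle at each scale, with no relation between different scales, and we must arrange them so that each one shields the next while it is being built. Two observations make this possible. First, at least one of the two marked points of an obstacle is hard for the fire to reach, by the triangle inequality. Second, the ball around that point is so much larger than the obstacles that a typical translate of the next obstacle, based in this ball, is hard to reach in its entirety.

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Let $\delta$ be as in Lemma~\ref{l:obstacle}. Put $n=\lceil C\log N\rceil$, with $C$ so large that $\delta n\geq\max\{\rho_N,\log N\}$ for all large $N$. Let $b=2C+2$ and $D=D_b(N)$, and suppose that $D<N$. If $\Phi(n+D)\leq N$, then Lemma~\ref{l:obstacle} with $T=n+D$ gives an $(N,b)$-obstacle with $d_P(x,y)>D$, which is impossible. Hence $\Phi(n+D)>N$. Since $f$ is subexponential, $\Phi(2n)\leq N$ for large $N$. It follows that $D>n$, and so $\Phi(2D)>N$.
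\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
Let $\kappa=32\lambda^{-1}\log v(1)$, so that $\kappa\geq32$. We may assume that $\varepsilon\leq1$ and, enlarging the initial fire, that $F_0=B_R$. Let $N_0$ be large, in a way that depends on $G,f,b,\varepsilon$ and $R$, and define
\begin{equation}
N_{k+1}=\lceil N_k^{1+\varepsilon/2}\rceil,\qquad s_k=\min\{s:\Phi(s)\geq N_k^{1+\varepsilon}\},\qquad t_k=\kappa s_k .
\end{equation}
The sequence $t_k$ is non-decreasing, and $t_k\leq D_b(N_k)\leq N_k$ by hypothesis. Since $f$ is subexponential, $t_k/\log N_k$ is as large as we wish, uniformly in $k$, once $N_0$ is large.

Write $\rho_k=\rho_{N_k}$. For each $k$ choose an $(N_k,b)$-obstacle with delay at least $t_k$. After a translation it has the form $(P_k,e,y_k)$, with $d_{P_k}(e,y_k)\geq t_k$. Choose also a set $E_k\subset B_{\rho_k}$ with $N_k$ elements, and put $Q_k=P_k\cup E_k$. We will find a constant $L$ and elements $z_k\in G$ such that
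\begin{align}
d(F_0,z_0Q_0)&>s_0,\label{e:first}\\
d_{z_kP_k}(F_0,z_{k+1}Q_{k+1})&>s_k,\label{e:shield}\\
|z_{k+1}|&\leq L+C\log N_k,\label{e:near}
\end{align}
where $C$ depends only on $G$, $b$ and $\varepsilon$.

At most $2N_0v(R+s_0)$ elements $z_0$ violate~\eqref{e:first}. We can therefore choose $z_0\in B_L$, where
\begin{equation}
L=\big\lceil\lambda^{-1}\big(\log(4N_0)+(R+s_0)\log v(1)\big)\big\rceil .
\end{equation}
By the choice of $\kappa$, we have $L\leq t_0/16$ when $N_0$ is large.

Suppose that $z_0,\dots,z_k$ have been chosen, and write $P=z_kP_k$. By~\eqref{e:first} or~\eqref{e:shield}, the ball $F_0$ is disjoint from $P$, so any two of its points are at $d_P$-distance at most $2R$. Since $d_P(z_k,z_ky_k)\geq t_k$, some $w\in\{z_k,z_ky_k\}$ satisfies
\begin{equation}\label{e:far}
d_P(F_0,w)\geq t_k/2-R .
\end{equation}
The ball $wB_{\rho_k}$ is disjoint from $P$ and has at least $N_k^5$ elements. On the other hand, the number of $z\in G$ such that $z[q]$ meets $P$ for some $q\in Q_{k+1}$ with $|q|\leq t_k/4$ is at most
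\begin{equation}
2N_{k+1}(t_k+1)N_k<N_k^5 .
\end{equation}
Let $z_{k+1}$ be an element of $wB_{\rho_k}$ that is not of this kind. Then $|z_{k+1}|\leq|z_k|+b\log N_k+\rho_k$. As $\log N_k$ grows geometrically, this gives~\eqref{e:near}. In particular, $|z_{k+1}|+R<t_k/8$ when $N_0$ is large.

To check~\eqref{e:shield}, let $q\in Q_{k+1}$. If $|q|>t_k/4$, then $d(F_0,z_{k+1}q)>t_k/8$ already in the word metric. If $|q|\leq t_k/4$, then $d_P(w,z_{k+1}q)\leq\rho_k+t_k/4$, and~\eqref{e:far} gives
\begin{equation}
d_P(F_0,z_{k+1}q)\geq t_k/4-R-\rho_k>t_k/8 .
\end{equation}
Since $s_k<t_k/8$, the construction is complete.

The strategy is to protect the sets $z_0Q_0,z_1Q_1,\dots$ in this order and as fast as allowed, skipping any vertex that is already burning or protected. For large $N_0$ we have $\sum_{i\leq k+1}2N_i\leq N_k^{1+\varepsilon}\leq\Phi(s_k)$. Hence we are done with $z_0Q_0$ by time $s_0$, and with $z_{k+1}Q_{k+1}$ by time $s_k$. By~\eqref{e:first}, no vertex of $z_0Q_0$ ever burns. If no vertex of $z_kQ_k$ ever burns, then at time $s_k$ the fire lies within $d_{z_kP_k}$-distance $s_k$ of $F_0$. By~\eqref{e:shield} it has not reached $z_{k+1}Q_{k+1}$, so no vertex of that set ever burns either.

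Thus $U$ contains $z_kE_k$ for every $k$. This set has $N_k$ elements and lies in the ball of radius $L+C\log N_k$. Since $\log N_{k+1}\leq2\log N_k$, we conclude that $|U\cap B_n|\geq e^{cn}$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
If $G$ satisfies subexponential retainment, then Theorem~\ref{t:main}(1) forces $D_b(N)/\log N\to\infty$ for some $b$. Conversely, if this limit holds, let $f(n)$ be the largest $N^2$ such that $D_b(N)\leq\kappa(n+1)$, or $1$ if there is none. Then $f$ is subexponential and $\Phi(D_b(N)/\kappa)\geq N^2$ for large $N$, so Theorem~\ref{t:main}(2) applies.

For the formula, let $f(n)=n^d$ with $d>0$, so that $\Phi(t)\asymp t^{d+1}$. If $G$ satisfies $\{f(n)\}$-retainment, the first item gives $D_b(N)\geq cN^{1/(d+1)}$ for some $b$. If $D_b(N)\geq N^{1/\theta}$ for some $\theta<d+1$ and all large $N$, the second item gives $\{f(n)\}$-retainment.
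\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:product}]
Generate $G\times H$ by the union of generating sets of the factors, and suppose that it satisfies $\{f(n)\}$-retainment. Increasing $\theta$, we may assume that $\sigma=\theta-q$ satisfies $1\leq\sigma<a+1$. Given a large $N$, apply Lemma~\ref{l:obstacle} with $T=\lfloor cN^{1/\sigma}\rfloor$ and $n=\lceil C\log N\rceil$, where $c$ is small and $C$ is large. We obtain $P$, $x=(x_1,x_2)$ and $y=(y_1,y_2)$.

By pigeonhole there is $h\in H$ with $|h|\leq T/10$ such that $P_h=\{g:(g,h)\in P\}$ has at most $N$ elements. Let $\rho_N$ refer to $G$. Since $C$ is large, there are $x_1',y_1'\in G$, within distance $\delta n$ of $x_1$ and $y_1$ respectively, that are at distance more than $\rho_N$ from the projection of $P$ to $G$. The path from $x$ to $(x_1',x_2)$ inside the $\delta n$-ball around $x$, continued inside $\{x_1'\}\times H$ to $(x_1',h)$, avoids $P$ and has length at most $2n+T/10$. The same holds for $y$. Hence $d_{P_h}(x_1',y_1')\geq T/2$ for large $N$.

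This shows that the delay function of $G$ satisfies $D_b(N)\geq cN^{1/\sigma}$ for some $b$ and all large $N$. By Theorem~\ref{t:main}(2), $G$ satisfies $\{n^a\}$-retainment, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{t:morse} and~\ref{t:law}}

The lower bounds for mapping class groups and for $\mathrm{SL}_d(\Z)$ come from the same construction, which passes from one large set to another along commutation relations.

\begin{lemma}\label{l:chain}
Let $z_0,\dots,z_m\in G$, and let $H_0,\dots,H_m$ be subsets of $B_r$ with at least $M$ elements each. Suppose that, for $1\leq i\leq m$, every element of $z_{i-1}H_{i-1}z_{i-1}^{-1}$ commutes with every element of $z_iH_iz_i^{-1}$. Put
\begin{equation}
\Lambda=2mr+3\sum_{i=1}^md(z_{i-1},z_i).
\end{equation}
If $(\Lambda+2m)|P|<M$, then $d_P(z_0H_0,z_mH_m)\leq\Lambda$.
\end{lemma}

\begin{proof}
Let $h_i$ be independent and uniform in $H_i$, and put $u_i=z_{i-1}^{-1}z_i$. Since $h_{i-1}$ commutes with $u_ih_iu_i^{-1}$, the paths
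\begin{equation}
z_{i-1}h_{i-1}\,[u_ih_i]\qquad\text{and}\qquad z_ih_i\,[u_i^{-1}h_{i-1}u_i]
\end{equation}
end at the same vertex. Together they join $z_{i-1}h_{i-1}$ to $z_ih_i$ in at most $3|u_i|+2r$ steps. Lemma~\ref{l:spread} applies to each of them, so with positive probability all $2m$ paths avoid $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:morse}]
(1) Let $\gamma$ be a bi-infinite Morse quasi-geodesic. We use the following property from \cite[Proposition 3.24]{dms}, see also~\cite{adt}. There is $\eta>0$ such that for every $K$ there is $R$ for which, whenever $x,y\in\gamma$ are far apart, every path from $x$ to $y$ of length at most $Kd(x,y)$ passes within distance $R$ of the set
\begin{equation}
I=\{z\in\gamma\text{ between $x$ and $y$}:\ d(z,\{x,y\})\geq\eta\,d(x,y)\}.
\end{equation}
Given $N$, choose $x,y\in\gamma$ with $2\eta^{-1}\rho_N\leq d(x,y)\leq b\log N$, where $b$ is a constant independent of $K$. Let $P$ be the $R$-neighborhood of $I$. Then $|P|=O(\log N)$, so for large $N$ the triple $(P,x,y)$ is an $(N,b)$-obstacle, and $d_P(x,y)>Kd(x,y)$. As $K$ is arbitrary, $D_b(N)/\log N\to\infty$, and Corollary~\ref{c:main} applies. Acylindrically hyperbolic groups have exponential growth and, by~\cite{sisto}, contain Morse elements.

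(2) Let $\gamma:\Z\to G$ be the orbit of a pseudo-Anosov element, a quasi-geodesic with $\gamma(0)=e$. By Behrstock \cite[Theorem 6.5]{beh}, there are a constant $K$ and a map $\pi:G\to\gamma$ such that $d(z,\pi z)\leq K$ for $z\in\gamma$, and
\begin{equation}\label{e:contract}
d(\pi z,\pi z')\leq K\qquad\text{whenever }d(z,z')\leq\max\{1,d(z,\gamma)/K\}.
\end{equation}
In particular, $d(z,\pi z)\leq(K+1)d(z,\gamma)+K$ for all $z$. We recall the standard deduction of quadratic divergence. Let $r=\lfloor\log N/\log v(1)\rfloor$ and $P=B_r$. Let $x=\gamma(-m)$ and $y=\gamma(m)$, where $m=\lceil C\log N\rceil$ and $C$ is large. Then $(P,x,y)$ is an $(N,b)$-obstacle for some constant $b$.

Consider a path from $x$ to $y$ that avoids $P$. Its projection moves along $\gamma$ in bounded jumps. So, for large $N$, it has a subpath whose projection stays in $B_{r/2}$ and has endpoints at distance at least $r/4$ from each other. Every vertex $z$ of this subpath has $d(z,\pi z)\geq r/2$, and hence $d(z,\gamma)\geq cr$. By~\eqref{e:contract}, the subpath needs $\lfloor cr/K\rfloor$ steps to move its projection by more than $K$, so its length is at least $cr^2$. Thus $D_b(N)\geq c(\log N)^2$, and Theorem~\ref{t:main}(2) gives $\{e^{C\sqrt n}\}$-retainment.

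For the lower bound we use the Humphries generators $\tau_0,\tau_1,\dots,\tau_{2g}$, see~\cite{fm}. These are Dehn twists about a chain of curves $c_1,\dots,c_{2g}$ and one further curve $c_0$ that meets only $c_4$. The subgroups $H=\langle\tau_1,\tau_2\rangle$ and $H'=\langle\tau_5,\tau_6\rangle$ commute. Both map onto $\mathrm{SL}_2(\Z)$, so both have exponential relative growth. The twists $\tau_1,\tau_2,\tau_3$ centralize $H'$, and the remaining generators centralize $H$. Consequently, for every generator or inverse generator $s$, the subgroup $H$ commutes with $sH's^{-1}$, and $H'$ commutes with $sHs^{-1}$.

Suppose that $G$ satisfies $\{f(n)\}$-retainment with $\log\Phi(t)=o(\sqrt t)$. Apply Lemma~\ref{l:obstacle} with $T=Kn^2$, where $K$ is now a large integer. Then $|P|=e^{o(n)}$. Apply Lemma~\ref{l:chain} to a geodesic $z_0,\dots,z_m$ from $x$ to $y$, taking $H_i$ to be $H\cap B_{\delta n}$ and $H'\cap B_{\delta n}$ alternately. Since the $\delta n$-balls around $x$ and $y$ avoid $P$, we obtain $d_P(x,y)\leq Cn^2$ for large $n$, with $C$ independent of $K$. This contradicts~\eqref{e:obstacle} if $K>C+1$.
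\end{proof}

For Theorem~\ref{t:law}(1) we need a ping-pong lemma for obstacles that only cause a delay.

\begin{lemma}\label{l:pingpong}
Let $m\geq1$, $\Lambda=3mn$ and $r\leq n$. Suppose that $\Pi\subset G$ is finite and that $u\in B_{2n}$ satisfies
\begin{equation}
d(\{e,u\},\Pi)>r,\qquad d_\Pi(e,u)>2\Lambda+3n .
\end{equation}
Then there is a symmetric set $Q$ with $|Q|\leq4(|\Pi|+1)^2(\Lambda+2)^2$ such that
\begin{equation}\label{e:word}
u^{\epsilon_1}g_1u^{\epsilon_2}g_2\cdots u^{\epsilon_m}g_m\neq e
\end{equation}
for all $\epsilon_i\in\{1,-1\}$ and $g_i\in B_r\setminus Q$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of $\Pi$, the geodesic $[u]$, and the geodesics $[p]$ for $p\in\Pi\cap B_\Lambda$. Let $Q$ be the union of the sets $\alpha^{-1}\Omega\Omega^{-1}\beta$ over $\alpha,\beta\in\{e,u\}$. This set is symmetric and has the stated size.

The word in~\eqref{e:word} gives a path of length at most $\Lambda$, made of segments $S_1,L_1,\dots,S_m,L_m$. Here $S_i=\gamma_i[u]$ for some $\gamma_i\in G$, traversed from $\gamma_i\beta_i$ to $\gamma_i\alpha_i$, where $\{\alpha_i,\beta_i\}=\{e,u\}$, and $L_i=\gamma_i\alpha_i[g_i]$. For $i<m$ we have $\gamma_{i+1}=\gamma_i\alpha_ig_i\beta_{i+1}^{-1}$. Since $g_i\notin Q$,
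\begin{equation}\label{e:disjoint}
\gamma_i\Omega\cap\gamma_{i+1}\Omega=\emptyset .
\end{equation}
Write $\Pi_i=\gamma_i\Pi$. Since $|g_i|\leq r$, the segment $L_i$ avoids $\Pi_i$ and, if $i<m$, also $\Pi_{i+1}$.

We claim that $S_j\cup L_j$ avoids $\Pi_i$ whenever $i<j$. We argue by induction on $j-i$. Suppose that $p\in\Pi_i$ lies on $S_j\cup L_j$, and put $k=i+1$. By~\eqref{e:disjoint}, the point $p$ is not on $S_k$, so it lies on the part of the path that follows $S_k$. Follow the path from $\gamma_k\alpha_k$ to $p$. This takes at most $\Lambda$ steps and avoids $\Pi_k$, by the induction hypothesis and because $L_k$ avoids $\Pi_k$. Next, both $\gamma_i$ and $p$ lie on the path, so $\gamma_i^{-1}p\in\Pi\cap B_\Lambda$. We can therefore continue inside $\gamma_i\Omega$ from $p$ to $\gamma_i\alpha_i$ in at most $\Lambda+2n$ steps, and then along $L_i$ to $\gamma_k\beta_k$ in at most $n$ steps. These two pieces also avoid $\Pi_k$. Altogether $d_\Pi(e,u)\leq2\Lambda+3n$, a contradiction. The claim is proved.

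By the claim, the part of the path that follows $S_1$ avoids $\Pi_1$. If the word were trivial, this part would join the two ends of $S_1$, giving $d_\Pi(e,u)\leq\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:law}]
In both cases, suppose that $G$ satisfies $\{f(n)\}$-retainment with $f$ subexponential. Apply Lemma~\ref{l:obstacle} with $T=Kn$, where $K$ is a large integer and $n\to\infty$. We obtain $P,x,y$ with $|P|=e^{o(n)}$. Put $u=x^{-1}y$.

(1) Let $H$ be the normal subgroup. Every free group of finite rank embeds in the free group of rank two, so $H$ satisfies a law $w(X,Y)=e$ with $w$ nontrivial and cyclically reduced. Let $m=4|w|$ and $K=6m+4$. Lemma~\ref{l:pingpong} applies with $\Pi=x^{-1}P$ and $r=\delta n$, and gives a set $Q$ of size $e^{o(n)}$. For large $n$ we can choose $h\in(H\cap B_r)\setminus Q$. We can also choose, one after another, $a_1,\dots,a_4\in B_{r/2}$ with $a_i^{-1}a_j\notin Q$ for $i\neq j$. The elements
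\begin{equation}
t_i=a_iuhu^{-1}a_i^{-1}
\end{equation}
belong to $H$. The element $w(t_1t_2,t_3t_4)$ is a product of $2|w|$ factors $t_i^{\pm1}$ in which cyclically consecutive factors have different indices. It is therefore conjugate to a word as in~\eqref{e:word}, with each coefficient equal to $h^{\pm1}$ or to some $a_i^{-1}a_j$ with $i\neq j$. Hence it is nontrivial, a contradiction.

(2) By Lubotzky, Mozes and Raghunathan~\cite{lmr}, word length in $\mathrm{SL}_d(\Z)$, $d\geq3$, satisfies $|g|\leq C\log(2+\|g\|)$. Let $M=\lfloor e^{cn}\rfloor$ with $c$ small. For a nonzero integer column vector $p$ and a nonzero integer row vector $q$ with $qp=0$, put
\begin{equation}
H(p,q)=\{I+j\,pq:1\leq j\leq M\}.
\end{equation}
Two such sets commute if they have the same $p$ or the same $q$.

Take $p=e_1$ and $q=e_2^{\mathsf T}$, and choose $c$ so that $H(p,q)\subset B_{\delta n}$. We have $uH(p,q)u^{-1}=H(p',q')$, where $p'=up$ and $q'=qu^{-1}$, and $\|p'\|\leq e^{Cn}$. There is a nonzero integer row vector $q''$ with $q''p=q''p'=0$ and $\|q''\|\leq e^{Cn}$: take $(0,p_3',-p_2',0,\dots,0)$, or $q$ if this vector vanishes. Apply Lemma~\ref{l:chain} to the points $x,x,x,y$ and the sets
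\begin{equation}
H(p,q),\quad H(p,q''),\quad H(p',q''),\quad H(p,q),
\end{equation}
all of which lie in $B_{Cn}$. We obtain $d_P(x,y)\leq Cn$ for large $n$, with $C$ independent of $K$. This contradicts~\eqref{e:obstacle} if $K>C+1$.
\end{proof}

\section{Fire retaining on right-angled Artin groups}

Write $A=A_\Gamma$ and $W=W_\Gamma$. Both groups are generated by the vertices of $\Gamma$, with adjacent vertices commuting, and in $W$ the generators are involutions. We use these generating sets.

We first recall how the two groups are related. A word $s_1^{a_1}\cdots s_k^{a_k}$, with generators $s_i$ and nonzero integers $a_i$, is \emph{reduced} if $s_1\cdots s_k$ is a reduced word in $W$. By the normal form theorem for graph products~\cite{green}, every $g\in A$ is represented by a reduced word, which is unique up to interchanging adjacent commuting syllables. So $\varphi(g)=s_1\cdots s_k$ defines a map $\varphi:A\to W$. This is the usual retraction of a right-angled building onto an apartment~\cite{davis}.

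Let $\Walls(w)$ be the set of walls of $W$ that separate $e$ from $w$. These walls correspond to the letters of any reduced word for $w$, compatibly with the interchanges. Hence an element $g\in A$ is the same thing as an element $w=\varphi(g)$ of $W$ together with a labelling of $\Walls(w)$ by nonzero integers. If $|ws|=|w|+1$, then $\Walls(ws)$ has one extra wall, and giving it the label $a$ produces the element $gs^a$. It follows that $\varphi$ is $1$-Lipschitz.

Suppose that $\Gamma$ is not complete, and fix non-adjacent vertices $s$ and $s'$. An \emph{alternating word} is an element $ss'ss'\cdots$ or $s'ss's\cdots$ of $W$. The letters with which reduced words for a given $w\in W$ can end commute with one another, so they do not include both $s$ and $s'$. This gives the first of the following two facts, and the second is the first applied to $w^{-1}$. For every $w\in W$ and $k\geq1$:
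\begin{enumerate}
\item[(F1)] some alternating word $\theta$ of length $k$ satisfies $|w\theta|=|w|+k$;
\item[(F2)] some alternating word $\theta$ of length $k$ satisfies $\Walls(\theta)\cap\Walls(w)=\emptyset$.
\end{enumerate}

Let $\dv(k)$ be the maximum, over $p,q\in W$ of length $k$, of the length of a shortest path from $p$ to $q$ inside $\{w:|w|\geq k\}$. By (F1) geodesics from $e$ can be prolonged, so this function is equivalent to the divergence of $W$. Levcovitz's theorem~\cite{lev} says that, if $W$ is one-ended, then either $\dv(k)\asymp k^d$ for an integer $d\geq1$, or $\log\dv(k)\asymp k$.

The obstacles will be preimages under $\varphi$ of balls in $W$. To show that no obstacle does much better, we lift detours from $W$ to $A$ using random labels. Fix an even integer $k\geq2$ and an integer $\ell\geq2$. A \emph{tail of type $\theta$} is the random element of $A$ obtained by labelling the walls of an alternating word $\theta$ of length $k$ independently and uniformly in $\{1,\dots,\ell\}$.

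\begin{lemma}\label{l:hop}
Suppose that $W$ is one-ended, and put $L=2\dv(k)+k/2$. Let $h\in A$ satisfy $|h|\leq k/2$, and let $\xi,\xi'$ be independent tails of types $\theta,\theta'$, where $|\varphi(h)\theta'|=|\varphi(h)|+k$. There is a random path from $\xi$ to $h\xi'$, of length at most $\ell L+k$, that meets any given set $P$ with probability at most
\begin{equation}
3L(\ell+k)\,|P|\,\ell^{-k/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $w=\varphi(h)\theta'$. Then $\varphi(h\xi')=w$, and the labels of $h\xi'$ are those of $h$ together with those of $\xi'$. By (F2), choose an alternating word $\theta''$ of length $k$ that shares no wall with $w$. There is a path $w_0,\dots,w_m$ in $W$ from $\theta$ to $w$ that passes through $\theta''$, has $m\leq L$, and satisfies $|w_i|\geq k$ for all $i$.

For each wall, the set of times $i$ at which it belongs to $\Walls(w_i)$ is a union of maximal intervals. No interval contains both $0$ and $m$, because the path visits $\theta''$. We label these intervals as follows. An interval containing $0$ receives the label of its wall in $\xi$. An interval containing $m$ receives the label of its wall in $h\xi'$. Every other interval receives a new independent uniform label in $\{1,\dots,\ell\}$. At each time $i$ we now have a labelling of $\Walls(w_i)$, that is, an element $g_i\in A$. By construction $g_0=\xi$ and $g_m=h\xi'$.

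Consecutive elements differ by a power of one generator: $g_i=g_{i-1}s_i^{\pm a}$, where $w_i=w_{i-1}s_i$ and $a$ is the label of the interval that begins or ends at this step. Join them by the corresponding $|a|$ edges. Each label of $h$ is used at only one step, so the total length is at most $\ell m+|h|\leq\ell L+k$.

Each $g_i$ has at least $k$ labels. At most $k/2$ of them come from $h$, and the others are independent and uniform. Since $\varphi(g_i)=w_i$ is deterministic and $g_i$ determines its labels, $g_i$ takes each value with probability at most $\ell^{-k/2}$. Every vertex of the path has the form $g_{i-1}s_i^j$ with $1\leq i\leq m$ and $|j|\leq\ell+k$. A union bound over $i$, $j$ and $P$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:raag}]
If $W$ is not one-ended, then $\Gamma$ is complete or is disconnected by a complete subgraph, possibly empty~\cite{davis}. In the first case $A$ is free abelian, and polynomially many firefighters can even contain the fire~\cite{dmt}. In the second case $A$ splits over a free abelian subgroup that is a retract, and hence undistorted, so polynomial retainment follows from~\cite{mpp}. From now on $W$ is one-ended. Then $A$ contains the free group $\langle s,s'\rangle$ and has exponential growth.

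\smallskip
\emph{Upper bounds.} When $d=1$ there is nothing to prove, since exponentially many firefighters always suffice. In the remaining cases, given a large $N$, let
\begin{equation}
\begin{aligned}
t&=\big\lfloor\exp(c\sqrt{\log N})\big\rfloor, & k&=\lceil C\log t\rceil &&\text{in case (2)},\\
t&=\big\lfloor c(\log N/\log\log N)^d\big\rfloor, & k&=\lceil Ct^{1/d}\rceil &&\text{in case (3)}.
\end{aligned}
\end{equation}
Choose first $C$ so that $\dv(k)\geq2t$, and then $c$ so that $(5|\Gamma|t)^k\leq N$, where $|\Gamma|$ is the number of vertices. In both cases $\log N=o(t)$. The set
\begin{equation}
P=\{g\in A:\ |\varphi(g)|<k,\ |g|\leq2t\}
\end{equation}
consists of elements with fewer than $k$ syllables, each with exponent at most $2t$ in absolute value. Hence $|P|\leq N$.

Let $p,q\in W$ realize $\dv(k)$. Using (F1), prolong them geodesically to elements $p',q'$ of length $k+\rho_N$. Let $x,y\in A$ be obtained from $p',q'$ by giving every wall the label $1$. Since $\varphi$ is $1$-Lipschitz, $d(\{x,y\},P)>\rho_N$. Also $d(x,y)\leq2(k+\rho_N)$, so $(P,x,y)$ is an $(N,b)$-obstacle for some constant $b$.

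A path of length at most $t$ from $x$ to $y$ stays in $B_{2t}$. If it avoids $P$, its image under $\varphi$ stays in $\{w:|w|\geq k\}$, which gives $\dv(k)\leq t+2\rho_N<2t$. This is false, so $D_b(N)\geq t$. Both upper bounds now follow from Theorem~\ref{t:main}(2).

\smallskip
\emph{Lower bounds.} Suppose that $A$ satisfies $\{f(n)\}$-retainment, with $f$ as in the statement. Let $K$ be a large integer and let $n\to\infty$. Choose parameters as follows:
\begin{equation}
\begin{aligned}
T&=\lceil e^{K\sqrt n}\rceil, & k&=2\lceil\sqrt n\rceil, & \ell&=\lceil e^{\sqrt n}\rceil &&\text{in case (2)},\\
T&=Kn^d, & k&=2n, & \ell&=2 &&\text{in case (3)}.
\end{aligned}
\end{equation}
In both cases $\Phi(T)=e^{o(n)}$ and $\ell^{-k/2}\leq2^{-n}$, while $k$, $\ell$ and $\dv(k)$ are all $e^{o(n)}$. Let $P,x,y$ be given by Lemma~\ref{l:obstacle}. We construct a random path from $x$ to $y$.

Let $x'$ and $y'$ be independent and uniform in the balls of radius $\delta n$ around $x$ and $y$. Geodesics from $x$ to $x'$ and from $y$ to $y'$ avoid $P$. Since $d(x',y')\leq4n$, we can choose points $x'=z_0,z_1,\dots,z_m=y'$, with $1\leq m\leq8n/k+1$, such that each $h_j=z_{j-1}^{-1}z_j$ has length at most $k/2$. Let $\theta_0$ be a fixed alternating word of length $k$. For $j\geq1$, let $\theta_j$ be given by (F1) for $\varphi(h_j)$. Let $\xi_j$ be a tail of type $\theta_j$, with all labels independent of each other and of $x'$ and $y'$.

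Go from $x'$ to $x'\xi_0$ along $x'[\xi_0]$. For $j=1,\dots,m$, go from $z_{j-1}\xi_{j-1}$ to $z_j\xi_j$ along the translate by $z_{j-1}$ of the path from Lemma~\ref{l:hop}. Finally go from $y'\xi_m$ to $y'$ along $y'[\xi_m]$, traversed backwards.

Conditionally on $x'$ and $y'$, Lemma~\ref{l:hop} shows that the middle pieces meet $P$ with probability at most $e^{o(n)}2^{-n}$. The first piece meets $P$ with probability at most $(k\ell+1)|P|/v(\delta n)$, by Lemma~\ref{l:spread}. For the last piece the same bound holds with a factor of two, since $\theta_m$ has only two possible values and the labels of $\xi_m$ are independent of $y'$. All these probabilities tend to zero. Hence, for large $n$,
\begin{equation}
d_P(x,y)\leq2n+2k\ell+\Big(\frac{8n}{k}+1\Big)\Big(\ell\big(2\dv(k)+k/2\big)+k\Big).
\end{equation}
The right-hand side is at most $e^{C\sqrt n}$ in case (2) and at most $Cn^d$ in case (3), with $C$ independent of $K$. For large $K$ this contradicts $d_P(x,y)>T-n$.
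\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:qi}]
Order the cases of Theorem~\ref{t:raag} as follows: first case (1), then case (2), then case (3) by decreasing $d$. The upper bound in each case is smaller than the lower bound in every later case, even after $\Phi(t)$ is replaced by $C\Phi(Ct)$. By the quasi-isometry invariance of retainment~\cite{mpp}, the graphs $\Gamma$ and $\Gamma'$ fall under the same case, with the same $d$.
\end{proof}

\end{document}
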